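\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title{Noncommutative Mikhailov--Shabat--Yamilov systems: local Lax pairs, classification and Darboux--B\"acklund transformations}
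\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all polynomial quasilinear noncommutative versions of the Mikhailov--Shabat--Yamilov deformation of the derivative nonlinear Schr\"odinger (NLS) system that inherit its conservation laws. No bound on the degree of the nonlinearity is imposed. There are exactly six such systems, and two up to changes of sign and reversal of products.

Each of the six has a local Lax pair with dihedral reduction group and an infinite hierarchy of commuting local flows. The noncommutative version proposed earlier, whose Lax representation involves nonlocal variables and algebraic constraints, is not among them.

We also obtain Darboux--B\"acklund transformations of every order, without commutativity assumptions, and use them to construct matrix multisoliton solutions.
\end{abstract}

\begin{quotation}
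\noindent{\bf PACS numbers:} 02.30.Ik, 02.30.Jr.

\noindent{\bf Mathematics Subject Classification 2020:} 35Q55, 37K10, 37K35.

\noindent{\bf Keywords:} Noncommutative derivative NLS systems, dihedral reduction group, conservation laws, Darboux--B\"acklund transformations.
\end{quotation}

\section{Introduction}\label{intro}
The Ablowitz--Kaup--Newell--Segur system, the Kaup--Newell system \cite{KN} and the Mikhailov--Shabat--Yamilov (MSY) system \cite{MSY}
\begin{equation}\label{MSY}
p_t=p_{xx}-2(p^2q)_x+2q_x,\qquad q_t=-q_{xx}-2(pq^2)_x+2p_x
\end{equation}
have Lax pairs whose reduction groups \cite{Mikhailov} are the trivial group, $\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_2$, respectively \cite{SPS}. The noncommutative versions of the first two are well understood. Olver and Sokolov \cite{OS} classified homogeneous noncommutative derivative NLS systems by their symmetries, and Tsuchida and Wadati \cite{TW} related them by gauge transformations. Adler and Sokolov \cite{AS} classified the noncommutative versions of homogeneous polynomial NLS-type systems by their conservation laws. Darboux transformations were studied in \cite{KRX,PW}. System \eqref{MSY} is not homogeneous, so these classifications do not cover it.

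Recently, Konstantinou-Rizos \cite{KR} proposed a noncommutative MSY system. In our normalisation it reads
\begin{equation}\label{KRsys}
p_t=p_{xx}-(pS)_x+2q_x,\qquad q_t=-q_{xx}-(qS)_x+2p_x,\qquad S=pq+qp;
\end{equation}
the form in \cite{KR} is recovered by $(p,q,x,t)\to(\sqrt2p,\sqrt2q,-x,-t/2)$. Its Lax representation \cite[Theorem 4.1]{KR} contains three nonlocal variables, which must also satisfy four algebraic relations. The same variables enter the $t$-parts of its B\"acklund transformations.

Here we show that the dihedral case needs neither nonlocal variables nor constraints. The relevant systems are
\begin{equation}\label{sysI}
\I_{a,b}:\qquad
\begin{aligned}
p_t&=A_x-2a[p,A], &\quad A&=p_x-2(p+b)\,q\,(p-b),\\
q_t&=B_x-2b[q,B], &\quad B&=-q_x-2(q-a)\,p\,(q+a),
\end{aligned}
\end{equation}
with $a,b=\pm1$, the system
\begin{equation}\label{sysII}
\II:\qquad
\begin{aligned}
p_t&=p_{xx}-2(p^2-1)q_x-2p_xS+2\big[(p^2-1)(q^2-1),\,p\big],\\
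q_t&=-q_{xx}-2p_x(q^2-1)-2Sq_x+2\big[(p^2-1)(q^2-1),\,q\big],
\end{aligned}
\end{equation}
and the system $\II^\star$ obtained from $\II$ by reversing all products. For commuting variables each of them becomes \eqref{MSY}. We prove that:
\begin{itemize}
\item these six systems have local Lax pairs and commuting local hierarchies (Theorem \ref{Lax-th}), and they inherit every polynomial conservation law of \eqref{MSY} (Proposition \ref{dens-prop});
\item no other polynomial quasilinear noncommutative version of \eqref{MSY} inherits these conservation laws (Theorem \ref{class-th});
\item the six systems admit Darboux--B\"acklund transformations of every order (Theorem \ref{DT-th}).
\end{itemize}

The classification builds on the homogeneous classification of \cite{AS}, which we quote as Theorem \ref{AS-th}. The observation that the diagonal part of the Lax matrix selects the noncommutative version is taken from \cite{TW,AS,PW}. Degenerate B\"acklund transformations of our systems give the two non-Abelian modified Volterra lattices discussed by Adler \cite{Adler}; see Remark \ref{Volterra}. To our knowledge, systems \eqref{sysI} and \eqref{sysII} themselves have not appeared before.

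Section \ref{prelim} fixes the notation and proves two lemmas on conserved densities. Section \ref{local} contains the Lax pairs, hierarchies and conservation laws, and Section \ref{class} contains the classification. Section \ref{DBT} treats Darboux--B\"acklund transformations and solutions. Section \ref{concl} lists some open problems.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
\begin{itemize}
\item $\cA$ is the free unital associative $\mathbb C$-algebra generated by $p_r=D^rp$ and $q_r=D^rq$, $r\ge0$, where $D$ is the $x$-derivative. We put $m=[p,q]$. The \emph{commutative image} of a polynomial is obtained by letting all generators commute.
\item The \emph{degree} of a monomial is its number of factors. Its \emph{weight} is the degree plus twice the number of derivatives. Its \emph{charge} is the number of factors $p_r$ minus the number of factors $q_r$.
\item An evolution system is identified with the derivation $\partial$ of $\cA$ that commutes with $D$ and sends $p,q$ to the right-hand sides. In particular, $\partial_Lp=p_{xx}$ and $\partial_Lq=-q_{xx}$.
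\item Roman capitals denote $2\times2$ matrices. An element of $\cA$ added to a matrix stands for a multiple of the unit matrix. We write
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\rP=\begin{pmatrix}0&p\\q&0\end{pmatrix},\quad
\rQ=\begin{pmatrix}0&q\\p&0\end{pmatrix},\quad
e=\begin{pmatrix}1\\-1\end{pmatrix}.
\]
\end{itemize}

\subsection{Conserved densities and integrable lifts}
We call $\rho\in\cA$ \emph{trivial}, and write $\rho\equiv0$, if $\rho\in\mathbb C+D\cA+[\cA,\cA]$. This subspace is graded by degree, by the number of derivatives and by charge. A \emph{conserved density} of $\partial$ is an element $\rho\in\cA$ with $\partial\rho\equiv0$. For decaying matrix fields it gives the first integral $\int\operatorname{tr}\rho\,dx$. Densities of commutative systems are also taken to be differential polynomials.

\begin{definition}\label{lift-def}
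A \emph{lift} of \eqref{MSY} is a system $p_t=p_{xx}+f$, $q_t=-q_{xx}+g$ whose commutative image is \eqref{MSY}, where $f,g\in\cA$ and each monomial of $f$ and $g$ contains at most one derivative. The lift is \emph{integrable} if every conserved density of \eqref{MSY} is the commutative image of one of its conserved densities.
\end{definition}

This is the integrability requirement of \cite{AS}, without the homogeneity assumption. We need the following case of their classification. It is the entry $S_5(1,2)$ in \cite[Theorem 2 and Table 1]{AS}, with $(u,v)=(p,-q)$.

\begin{theorem}[Adler--Sokolov]\label{AS-th}
Let $\partial_0$ preserve charge, and let $\partial_0p$ and $\partial_0q$ be homogeneous of weight $5$. Assume that the commutative image of $\partial_0$ is the Kaup--Newell system $p_t=p_{xx}-2(p^2q)_x$, $q_t=-q_{xx}-2(pq^2)_x$, and that each homogeneous conserved density of the latter is the image of a homogeneous conserved density of $\partial_0$. Then $\partial_0$ is
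\begin{equation}\label{KN0}
p_t=p_{xx}-2(pqp)_x,\qquad q_t=-q_{xx}-2(qpq)_x,
\end{equation}
or
\begin{equation}\label{KN1}
p_t=p_{xx}-2p^2q_x-2p_xS+2[p^2q^2,p],\qquad q_t=-q_{xx}-2p_xq^2-2Sq_x+2[p^2q^2,q],
\end{equation}
or system \eqref{KN1} with all products reversed.
\end{theorem}

Systems \eqref{KN0} and \eqref{KN1} are the parts of weight $5$ of $\I_{a,b}$ and $\II$, respectively.

\subsection{Symbols}
We use the symbolic representation of noncommutative polynomials \cite{OW}. Let $y=y_1\cdots y_N$ be a word in the letters $p,q$. For $f\in\cA$, let $f[y](k_1,\dots,k_N)$ be the polynomial whose coefficient of $k_1^{r_1}\cdots k_N^{r_N}$ is the coefficient of $D^{r_1}(y_1)\cdots D^{r_N}(y_N)$ in $f$. The \emph{symbol} of $\rho$ at $y$ is
\[
\sum_{i=1}^N\rho[y_iy_{i+1}\cdots y_{i-1}](k_i,k_{i+1},\dots,k_{i-1}),
\]
with indices taken modulo $N$. In degree $N$, symbols identify $\cA/[\cA,\cA]$ with the families of polynomials that are compatible with rotations of words, and $D$ acts as multiplication by $\sum k_i$. Hence \emph{$\rho$ is trivial if and only if all its symbols vanish on the hyperplane $\sum k_i=0$.} From now on, symbols are restricted to this hyperplane.

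Put $s_i=1$ if $y_i=p$ and $s_i=-1$ if $y_i=q$. Then $\partial_L$ multiplies the symbol at $y$ by
\[
\Omega_y=\sum_i s_ik_i^2 .
\]
On the hyperplane, this form has rank $N-1$ if $y$ has nonzero charge, and rank $N-2$ otherwise.

\begin{lemma}\label{lin-lem}
\begin{enumerate}[(i)]
\item Let $\rho$ be homogeneous of degree $N$ and $\partial_L\rho\equiv0$. If $N\ge3$, then $\rho\equiv0$. If $N=2$, then $\rho$ is equivalent to a linear combination of the $pq_r$.
\item Let $\partial$ differ from $\partial_L$ by nonlinear terms. A conserved density of $\partial$ is trivial if its linear and quadratic parts have trivial commutative images.
\end{enumerate}
Both statements also hold for commuting variables.
\end{lemma}
\begin{proof}
For $N\ge2$, the form $\Omega_y$ is nonzero unless $y=pq$ or $y=qp$. This gives (i). For (ii), the nontrivial component of lowest degree of a conserved density is conserved by $\partial_L$. It is therefore equivalent to a nonzero combination of $p,q$ or of the $pq_r$, and such a combination has a nontrivial commutative image. For commuting variables one uses fully symmetrised symbols.
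\end{proof}

Let $\Delta p=\varphi$, $\Delta q=\psi$, where $\varphi,\psi$ are homogeneous of degree $n$, and let $y$ have length $n+1$. Put $c_i=\varphi[y_{i+1}\cdots y_{i-1}](k_{i+1},\dots,k_{i-1})$ if $y_i=q$, and define $c_i$ in the same way with $\psi$ if $y_i=p$. Since $\Delta(pq_r)\equiv\varphi q_r+(-1)^rp_r\psi$, the symbol of $\Delta(pq_r)$ at $y$ is
\begin{equation}\label{csym}
\sum_i c_i\,(-s_ik_i)^r .
\end{equation}
The first part of the next lemma adapts the resonance argument of Zakharov and Schulman \cite{ZS}.

\begin{lemma}\label{res-lem}
\begin{enumerate}[(i)]
\item Let each monomial of $\varphi,\psi$ contain at most one derivative. Suppose that for every $r\ge0$ there is $\chi_r\in\cA$ with $\Delta(pq_r)\equiv\partial_L\chi_r$. If $n\ge4$, then $\Delta=0$. If $n=3$, then $\Delta$ preserves charge.
\item Let $\varphi,\psi$ contain no derivatives and have zero commutative image. Suppose that $\Delta(pq)\equiv\Delta(pq_x)\equiv0$. If $n$ is even, then $\Delta=0$. If $n=3$, then $\varphi=c[m,p]$ and $\psi=c[m,q]$ for some $c\in\mathbb C$.
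\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $n\ge4$, or let $n=3$ and $y$ have nonzero charge. Then $\Omega_y$ has rank at least $3$. The quadric $\Omega_y=0$ is thus irreducible, and no nonzero affine function on the hyperplane vanishes on it. In particular, the numbers $s_ik_i$ are pairwise distinct on a dense subset of the quadric. The sums \eqref{csym} vanish on the quadric for all $r$, so by the Vandermonde determinant every $c_i$ vanishes on it. Being affine, $c_i$ vanishes on the hyperplane, where the $k_j$ with $j\ne i$ are free coordinates. Hence $c_i=0$.

(ii) Now the $c_i$ are constants. The case $r=1$ of \eqref{csym} gives $c_i=-s_i\tau$, where $\tau$ depends only on $y$. The case $r=0$ gives $\tau\sum s_i=0$. Thus only words of charge zero contribute, and there are none for even $n$. For $n=3$, the words $ppqq$ and $pqpq$ give
\[
\varphi=\tau(p^2q+qp^2)+\tau'pqp,\qquad \psi=-\tau(pq^2+q^2p)-\tau'qpq .
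\]
The commutative image vanishes only if $\tau'=-2\tau$, and we take $c=-\tau$.
\end{proof}

\section{Local noncommutative MSY systems}\label{local}
For $ab\ne0$, the substitution
\begin{equation}\label{scaling}
p=bp',\qquad q=aq',\qquad x'=abx,\qquad t'=a^2b^2t
\end{equation}
turns $\I_{a,b}$ into $\I_{1,1}$. Reversal of products turns $\II^\star$ into $\II$; on Lax matrices it is combined with transposition and a change of sign. It therefore suffices to construct Lax pairs for $\I:=\I_{1,1}$ and $\II$.

\subsection{Lax pairs and hierarchies}
Let $\g$ be the algebra of formal series $\rZ=\sum_{k\le k_0}\rZ_k\lambda^k$ with $\rZ_k\in\operatorname{Mat}_2(\cA)$ diagonal for even $k$ and off-diagonal for odd $k$. Let $\mathfrak a\subset\g$ be the subalgebra of Laurent polynomials satisfying $\rZ(\lambda)=\sigma_1\rZ(1/\lambda)\sigma_1$. These are the Laurent polynomials invariant under the dihedral reduction group. Put
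\[
\langle\rZ\rangle=\sum_{k>0}\big(\lambda^k\rZ_k+\lambda^{-k}\sigma_1\rZ_k\sigma_1\big).
\]
Every $\rZ\in\mathfrak a$ equals $\langle\rZ\rangle+z$ with $z\in\cA$. For commuting variables the term $z$ has no effect on the equations of motion. For noncommuting variables it does, so we keep it in both Lax matrices.

For $w,\beta\in\cA$, set $\nabla=D-\ad w$, $\nabla_t=\partial_t-\ad\beta$ and
\begin{equation}\label{UV}
\rU=\big\langle\tfrac12\lambda^2\sigma_3+\lambda\rP\big\rangle+w,\qquad
\rV=\big\langle\tfrac12\lambda^4\sigma_3+\lambda^3\rP+\lambda^2\rR_2+\lambda\rR_3\big\rangle+\beta,
\end{equation}
where
\[
\rR_2=-\sigma_3\rP^2,\qquad \rR_3=\sigma_3\nabla\rP-2\rP^3+\rQ=\begin{pmatrix}0&X+q\\Y+p&0\end{pmatrix},
\]
with $X=\nabla p-2pqp$ and $Y=-\nabla q-2qpq$.

\begin{proposition}\label{cov-prop}
The zero-curvature condition $\rU_t-\rV_x+[\rU,\rV]=0$ for \eqref{UV} is equivalent to
\begin{gather}
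\nabla_tp=\nabla(X+2q)+[q,m],\qquad \nabla_tq=\nabla(Y+2p)+[p,m],\label{cov}\\
w_t-\beta_x+[w,\beta]=[X,p]+[Y,q].\label{curv}
\end{gather}
\end{proposition}
\begin{proof}
The curvature lies in $\mathfrak a$, so only nonnegative powers of $\lambda$ need to be examined. The coefficients of $\lambda^6,\lambda^5,\lambda^4$ vanish. With $\bar\rR_3=\sigma_1\rR_3\sigma_1=-\sigma_3\nabla\rQ-2\rQ^3+\rP$, the others are
\begin{align*}
\lambda^3:&\quad-\nabla\rP+\sigma_3\rR_3+2\sigma_3\rP^3-\sigma_3\rQ=0,\\
\lambda^2:&\quad\sigma_3\nabla(\rP^2)+[\rP,\rR_3]+[\rQ,\rP]=0,\\
\lambda^1:&\quad\nabla_t\rP-\nabla\rR_3+\sigma_3\bar\rR_3+[\rQ,\rR_2]-\sigma_3\rP
=\nabla_t\rP-\nabla(\rR_3+\rQ)+\sigma_3(\rQ\rP^2+\rP^2\rQ-2\rQ^3),\\
\lambda^0:&\quad w_t-\beta_x+[w,\beta]+[\rP,\bar\rR_3]+[\rQ,\rR_3]
=w_t-\beta_x+[w,\beta]+[p,X]+[q,Y].
\end{align*}
The last two lines give \eqref{cov} and \eqref{curv}.
\end{proof}

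If $w=0$, as in \cite{KR}, equation \eqref{curv} determines $\beta$ by an integration in $x$. We choose instead $w$ and $\beta$ for which \eqref{curv} follows from \eqref{cov}.

\begin{theorem}[Local Lax pairs]\label{Lax-th}
Systems $\I$ and $\II$ are equivalent to the zero-curvature condition for the matrices \eqref{UV} with
\begin{equation}\label{gauges}
\begin{aligned}
\I:&\quad w=p+q, &&\beta=A+B-m,\\
\II:&\quad w=-pq, &&\beta=pq_x-p_xq+2p^2q^2+(pq)^2-p^2-q^2 .
\end{aligned}
\end{equation}
Each system is the second member of a hierarchy of pairwise commuting flows $\partial_{t_n}$, $n\ge1$, on $\cA$, with $\partial_{t_n}\rP=\sigma_3^{n-1}D^n\rP+(\text{terms of lower order})$.
\end{theorem}
\begin{proof}
We apply the standard method of formal diagonalisation and splitting \cite{DS,Sokolov} to the subalgebras
\begin{align*}
\I:&\quad \g_+=\{\rZ\in\mathfrak a:\ \rZ(1)e=0\}, &&\g_-=\{\rZ\in\g:\ \rZ_k=0\text{ for }k>0\},\\
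\II:&\quad \g_+=\mathfrak a, &&\g_-=\{\rZ\in\g:\ \rZ_k=0\text{ for }k>0,\ (\rZ_0)_{11}=0\}.
\end{align*}
In both cases $\g=\g_+\oplus\g_-$. The projection onto $\g_+$ is $\pi(\rZ)=\langle\rZ\rangle+z$. In case $\I$, the element $z$ is fixed by $\pi(\rZ)(1)e=0$, which is possible because $\langle\rZ\rangle(1)$ commutes with $\sigma_1$. In case $\II$, $z=(\rZ_0)_{11}$. The projection commutes with all derivations of $\cA$.

\emph{The generating series.} The Riccati equation
\begin{equation}\label{Ric}
\Gamma_x=\rU_{21}+\rU_{22}\Gamma-\Gamma\rU_{11}-\Gamma\rU_{12}\Gamma
\end{equation}
determines recursively an odd series $\Gamma=\lambda^{-1}q+\cdots$ with coefficients in $\cA$. Interchanging the indices $1$ and $2$ gives a series $\Gamma'=-\lambda^{-1}p+\cdots$. For $\rT=\left(\begin{smallmatrix}1&\Gamma'\\ \Gamma&1\end{smallmatrix}\right)$ we obtain
\begin{equation}\label{diagU}
\rT^{-1}\rU\rT-\rT^{-1}\rT_x=\diag(\rU_{11}+\rU_{12}\Gamma,\ \rU_{22}+\rU_{21}\Gamma').
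\end{equation}
Thus $\rR=\frac12\rT\sigma_3\rT^{-1}\in\g$ satisfies
\begin{equation}\label{Req}
\rR_x=[\rU,\rR],\qquad \rR^2=\tfrac14,\qquad \rR=\tfrac12\sigma_3+O(\lambda^{-1}).
\end{equation}
We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $\rZ\in\g$, $\rZ_x=[\rU,\rZ]$ and $\rR'\rZ+\rZ\rR''=0$, where $\rR',\rR''=\frac12\sigma_3+O(\lambda^{-1})$, then $\rZ=0$.
\end{itemize}
Indeed, the leading coefficient of $\rZ$ both commutes and anticommutes with $\sigma_3$. Applying $(*)$ to the difference of two solutions shows that \eqref{Req} determines $\rR$ uniquely. Expanding \eqref{Req}, we find
\[
\rR=\tfrac12\sigma_3+\lambda^{-1}\rP+\lambda^{-2}\rR_2+\lambda^{-3}\rR_3-\lambda^{-4}\sigma_3(\rP\rR_3+\rR_3\rP+\rP^4)+\cdots .
\]
Define $\rV_n=\pi(\lambda^{2n}\rR)$ and $\rW_n=\lambda^{2n}\rR-\rV_n\in\g_-$. In both cases $\rV_1=\rU$.

Moreover, $\rV_2=\rV$. In case $\I$ this holds because $X+2q=A-m$ and $Y+2p=B-m$, so that $\rV(1)=(A+B-2m)\sigma_1+\beta-m$ annihilates $e$. In case $\II$ it holds because $\beta=-p(Y+p)-(X+q)q-(pq)^2$.

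\emph{The flows.} By \eqref{Req},
\[
\rE_n:=D\rV_n-[\rU,\rV_n]=[\rU,\rW_n]-D\rW_n .
\]
The first expression lies in $\g_+$, and the second has degree at most one in $\lambda$. Define $\partial_{t_n}\rP$ as the coefficient of $\lambda$ in $\rE_n$. Then $\partial_{t_n}\rU-\rE_n$ lies in $\g_+$ and has no positive powers of $\lambda$. In case $\I$ it therefore vanishes. In case $\II$, write
\[
\rW_n=\begin{pmatrix}0&0\\0&d\end{pmatrix}+\lambda^{-1}\begin{pmatrix}0&u\\v&0\end{pmatrix}+\cdots .
\]
Then $\partial_{t_n}p=pd+u$ and $\partial_{t_n}q=-dq-v$, whence $\partial_{t_n}w=pv-uq$. This is also the $(1,1)$ entry of the coefficient of $\lambda^0$ in $\rE_n$, so $\partial_{t_n}\rU-\rE_n\in\g_+\cap\g_-=0$. In both cases the flow $\partial_{t_n}$ is thus equivalent to
\begin{equation}\label{ZCn}
\partial_{t_n}\rU-D\rV_n+[\rU,\rV_n]=0 .
\end{equation}
By induction from \eqref{Req}, the coefficient of $\lambda^{-2n-1}$ in $\rR$ is $\sigma_3^nD^n\rP$ plus terms of lower order, and the preceding coefficients have order less than $n$. This gives the leading term of the flow.

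\emph{Commutativity.} By \eqref{Req} and \eqref{ZCn}, statement $(*)$ applies to $\partial_{t_n}\rR-[\rV_n,\rR]$. Hence
\begin{equation}\label{Rt}
\partial_{t_n}\rR=[\rV_n,\rR].
\end{equation}
It follows that
\[
\rF:=\partial_{t_k}\rV_n-\partial_{t_n}\rV_k+[\rV_n,\rV_k]
=\pi\big([\rV_k,\lambda^{2n}\rR]-[\rV_n,\lambda^{2k}\rR]+[\rV_n,\rV_k]\big)=\pi[\rW_n,\rW_k]=0 .
\]
By \eqref{ZCn}, $[\partial_{t_k},\partial_{t_n}]\rU=D\rF-[\rU,\rF]=0$.

\emph{The second flow.} It remains to substitute \eqref{gauges} into \eqref{cov}. In case $\I$ we get
\[
p_t=A_x-2[p,A]+\zeta,\qquad q_t=B_x-2[q,B]+\zeta,\qquad \zeta=2[w,m]-m_x-[p,B]-[q,A].
\]
Here $\zeta=0$, because $[p,qpq]+[q,pqp]=0$. In case $\II$ we get
\begin{align*}
p_t&=p_{xx}-2(pqp)_x+2[pq_x,p]+2[pq,p_x]+2q_x+2[p^2q^2-q^2,p],\\
q_t&=-q_{xx}-2(qpq)_x-2[p_xq,q]-2[pq,q_x]+2p_x+2[p^2q^2-p^2,q],
\end{align*}
which is \eqref{sysII}.
\end{proof}

\subsection{Conservation laws}
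The classification will use $\I_{a,b}$ for all $a,b\in\mathbb C$. Put $(w,\varepsilon_1,\varepsilon_2)=(ap+bq,a^2,b^2)$ for $\I_{a,b}$, and $(w,\varepsilon_1,\varepsilon_2)=(-pq,1,1)$ for $\II$. With $\nabla=D-\ad w$, define $\Gamma_{-1}=0$, $\Gamma_0=q$ and, for $r\ge0$,
\begin{equation}\label{rec}
\begin{gathered}
\Gamma_{r+1}=-\nabla\Gamma_r+\varepsilon_1\delta_{r0}\,p+\varepsilon_1\varepsilon_2\Gamma_{r-1}
-\sum_{i+j=r}\Gamma_ip\Gamma_j-\varepsilon_2\sum_{i+j=r-1}\Gamma_iq\Gamma_j,\\
\rho_r=p\Gamma_r+\varepsilon_2\,q\Gamma_{r-1},
\end{gathered}
\end{equation}
where the sums run over $i,j\ge0$. All monomials of $\rho_r$ have degree at least $2$ and weight at most $2r+2$. The quadratic part of weight $2r+2$ is $(-1)^rpq_r$. The first members are $\rho_0=pq$ and
\begin{equation}\label{HG}
\begin{aligned}
-\rho_1&=p\nabla q+(pq)^2-\varepsilon_1p^2-\varepsilon_2q^2,\\
\rho_2&\equiv-\nabla p\,\nabla q+3pqp\nabla q+2(pq)^3-2\varepsilon_1p^3q-2\varepsilon_2pq^3+2\varepsilon_1\varepsilon_2\,pq .
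\end{aligned}
\end{equation}

\begin{proposition}\label{dens-prop}
The polynomials $p$, $q$ and $\rho_r$, $r\ge0$, are conserved densities of the corresponding system $\I_{a,b}$ or $\II$. For $\varepsilon_1=\varepsilon_2=1$, their commutative images $p,q,\bar\rho_r$ span the conserved densities of \eqref{MSY} modulo trivial ones. The parts of highest weight of $p,q,\bar\rho_r$ do the same for the Kaup--Newell system.
\end{proposition}
\begin{proof}
Consider first $\I$ and $\II$. The densities $p$ and $q$ are conserved by \eqref{cov}. The recursion \eqref{rec} is equation \eqref{Ric} for $\Gamma=\sum_r\Gamma_r\lambda^{-2r-1}$. By \eqref{Rt}, the matrix $\rT^{-1}\rV\rT-\rT^{-1}\rT_t$ commutes with $\sigma_3$, so it is diagonal. The zero-curvature condition then shows that all coefficients of \eqref{diagU} are conserved densities. Up to constants, they include $w+pq$, $w-qp$ and the $\rho_r$ with $r\ge1$. Hence $pq$ is conserved as well.

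For $ab\ne0$, substitution \eqref{scaling} gives $\Gamma_r=a(ab)^r\Gamma_r(p',q')$ and $\rho_r=(ab)^{r+1}\rho_r(p',q')$, where the right-hand sides refer to $\I$. This proves conservation for $\I_{a,b}$ with $ab\neq0$. The dependence on $a,b$ is polynomial, so conservation holds for all $a,b$.

By the commutative version of Lemma \ref{lin-lem}, a conserved density of the Kaup--Newell system is determined by its linear and quadratic parts, and these are equivalent to combinations of $p$, $q$ and the $pq_r$. This proves the last assertion. Finally, the part of highest weight of a conserved density of \eqref{MSY} is conserved by the Kaup--Newell system. It can therefore be removed by subtracting a combination of $p,q,\bar\rho_r$, and we conclude by induction on the weight.
\end{proof}

\section{Classification of the integrable lifts}\label{class}
By Proposition \ref{dens-prop}, the six systems listed in Section \ref{intro} are integrable lifts. Our main result is the converse.

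\begin{theorem}[Classification]\label{class-th}
System \eqref{MSY} has exactly six integrable lifts: the four systems $\I_{a,b}$ with $a,b\in\{1,-1\}$, and the systems $\II$ and $\II^\star$.
\end{theorem}
\begin{proof}
Let $\partial$ be an integrable lift.

\medskip\noindent\emph{Step 1: the terms of highest weight.}
Let $\delta$ be the maximum of $(n-1)/(2-d)$ over the monomials of $f$ and $g$, where $n$ is the degree and $d\in\{0,1\}$ is the number of derivatives. The cubic terms of \eqref{MSY} show that $\delta\ge2$. For any monomial of degree $n$ with $d$ derivatives, call $n+\delta d$ its $\delta$-weight. Let $\partial_0$ consist of the terms of $\partial p$ and $\partial q$ of highest $\delta$-weight, namely $1+2\delta$. Then $\partial_0$ is $\partial_L$ plus a nonzero nonlinear part, whose monomials have degree $1+\delta$ or $1+2\delta$.

Take a conserved density of $\partial$ with commutative image $\bar\rho_r$. Its nontrivial component of highest $\delta$-weight is conserved by $\partial_0$. By Lemma \ref{lin-lem}(ii), this component has a nontrivial commutative image. Its $\delta$-weight therefore equals the highest $\delta$-weight in $\bar\rho_r$, which is $2+\delta r$. Thus, for every $r$, the system $\partial_0$ has a $\delta$-homogeneous conserved density
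\begin{equation}\label{topdens}
pq_r+(\text{terms of degree at least }3).
\end{equation}
The same argument shows that $\partial_0$ conserves $p$ and $q$.

Let $\Delta$ be the nonlinear part of $\partial_0$ of lowest degree $n$. The component of degree $n+1$ of the conservation law for \eqref{topdens} is the hypothesis of Lemma \ref{res-lem}(i). If $\delta>2$, then $n\ge4$ and $\Delta=0$, a contradiction. Hence $\delta=2$, the $\delta$-weight is the weight, and the cubic part of $\partial_0$ preserves charge.

By Lemma \ref{lin-lem}(i), the quartic part of \eqref{topdens} then has charge zero, up to trivial terms. The components of degree $6$ and nonzero charge of the conservation laws now show that Lemma \ref{res-lem}(i) applies to those quintic terms of $\partial_0$ which change the charge. So these terms vanish too.

In view of Proposition \ref{dens-prop}, $\partial_0$ satisfies the hypotheses of Theorem \ref{AS-th}. After reversing products if necessary, $\partial_0$ is \eqref{KN0} or \eqref{KN1}. We put $\theta=0$ in the first case and $\theta=1$ in the second.

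\medskip\noindent\emph{Step 2: the conditions on the remaining terms.}
Write $\partial=\partial_0+\partial_1+\partial_2+\partial_3$, where $\partial_jp$ and $\partial_jq$ have weight $5-j$. Apart from the terms $2q_x$ and $2p_x$ in $\partial_2$, the components $\partial_1,\partial_2,\partial_3$ have zero commutative image.

Consider conserved densities of $\partial$ with commutative images $\bar\rho_0$, $-\bar\rho_1$ and $\bar\rho_2$. By Lemma \ref{lin-lem}(ii), their parts of highest weight are unique up to trivial terms, so they can be read off from \eqref{HG}. A monomial of degree at most two, or of degree three without derivatives, is determined up to rotation by its commutative image. In degree four without derivatives, the only ambiguity is $m^2\equiv2(pq)^2-2p^2q^2$. The three densities are therefore equivalent to
\[
pq,\qquad H_0-p^2-q^2,\qquad G_0+G_1+G_2+\cdots,
\]
where $G_j$ has weight $6-j$. Here, with $\nabla=D+\theta\ad(pq)$ from now on,
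\begin{gather*}
H_0=pq_x+(1-\theta)(pq)^2+\theta p^2q^2,\qquad G_0=-\nabla p\,\nabla q+3pqp\nabla q+2(pq)^3,\\
G_2=-2p^3q-2pq^3+\text{const}\cdot m^2 .
\end{gather*}
Separating weights in the conservation laws gives $\partial_j(pq)\equiv0$ for all $j$, and
\begin{gather}
\partial_1H_0\equiv0,\qquad \partial_2H_0\equiv\partial_0(p^2+q^2),\qquad \partial_3H_0\equiv\partial_1(p^2+q^2),\label{Hcond}\\
\partial_1G_0+\partial_0G_1\equiv0,\qquad \partial_2G_0+\partial_1G_1+\partial_0G_2\equiv0.\label{Gcond}
\end{gather}

\medskip\noindent\emph{Step 3: the quadratic part of $\partial_1$.}
Since its commutative image is zero, this part has the form
\begin{align*}
p&\mapsto a_1[p,p_x]+a_2[p,q_x]+a_3[q,p_x]+a_4[q,q_x],\\
q&\mapsto b_1[p,p_x]+b_2[p,q_x]+b_3[q,p_x]+b_4[q,q_x].
\end{align*}
The cubic components of $\partial_1(pq)\equiv0$ and $\partial_1H_0\equiv0$ are
\[
\big((b_3-a_1)p_x+(b_4-a_2)q_x\big)m\equiv0,\qquad \big((a_1+b_2)p+(a_3+b_4)q\big)[p_x,q_x]\equiv0 .
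\]
Their symbols at $ppq$ and $pqq$ give $a_1=b_3=-b_2$ and $a_2=b_4=-a_3$.

The cubic terms of $G_1$ of charge $\pm3$ are equivalent to multiples of $p^2p_x$ and $q^2q_x$, so they are trivial. The first condition in \eqref{Gcond} therefore gives $a_4[q,q_x]q_{xx}\equiv0$ and $b_1[p,p_x]p_{xx}\equiv0$. The symbol of $[q,q_x]q_{xx}$ at $qqq$ is $(k_1-k_2)(k_2-k_3)(k_3-k_1)$ up to sign, so $a_4=0$. In the same way $b_1=0$. Setting $a_1=-2a$ and $a_2=2b$, we obtain
\begin{equation}\label{quad}
p\mapsto2b\,m_x-2a[p,p_x],\qquad q\mapsto2a\,m_x+2b[q,q_x].
\end{equation}
These are the corresponding terms of $\I_{a,b}$.

Let $\iota$ be the transformation that interchanges $p$ and $q$, reverses products, and changes the signs of $x$ and $t$. It preserves \eqref{MSY}, \eqref{KN0} and \eqref{KN1}. Hence it maps integrable lifts to integrable lifts with the same $\theta$. In \eqref{quad} it interchanges $a$ and $b$.

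\medskip\noindent\emph{Step 4: if $\theta=1$, then $a=b=0$.}
We compute symbols at $y=ppqqq$. The terms of \eqref{quad} containing $a$ raise the charge, so they do not contribute. Let $c_1,\dots,c_5$ be the constants in \eqref{csym} for the quartic part of $\partial_1$. Applying \eqref{quad} to $p^2q^2$ gives the symbol
\[
2b\big(-(k_5+k_1)+(k_2+k_3)+(k_4-k_3)+(k_5-k_4)\big)=2b(k_2-k_1).
\]
Hence $\partial_1H_0\equiv0$ implies $-c_1-2b=-c_2+2b=c_3=c_4=c_5$. Also $\partial_1(pq)\equiv0$ implies $\sum c_i=0$. Therefore $(c_1,\dots,c_5)=(-2b,2b,0,0,0)$.

By Lemma \ref{lin-lem}(i), the cubic component of the first condition in \eqref{Gcond} determines the cubic part of $G_1$ from \eqref{quad}. This part is thus the same as for $\I_{a,b}$, and by \eqref{HG} it is equivalent to $a\,p_xm+b\,p[q_x,q]$. The quartic part of $G_0$ is equivalent to $p^2qq_x-p_xpq^2$ plus terms with the word $pqpq$. Under \eqref{quad}, the latter terms never produce two adjacent letters $p$.

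The symbol of $\partial_1G_0+\partial_0G_1$ at $y$ is consequently
\begin{align*}
&2b(k_2^2-k_1^2)\\
&+2b\big((k_1+k_5)(k_1+k_5-k_4)+(k_2+k_4)(k_5-k_1)+(k_5-k_4)(k_4+k_5-k_1)\big)\\
&-2b\big((k_1+k_3)(k_4-k_5)+(k_2+k_4)(k_2+k_3+k_4-k_5)\big)\\
&+\text{const}\cdot\Omega_y .
\end{align*}
The four lines come from the quadratic part of $G_0$, the quartic part of $G_0$, the cubic part of $G_1$ and the quintic part of $G_1$, respectively. At $k=(0,1,-1,0,0)$ the first line equals $2b$ and the other three vanish. So $b=0$, and applying $\iota$ gives $a=0$.

\medskip\noindent\emph{Step 5: comparison with the known systems.}
Let $\partial'$ be the system $\I_{a,b}$ if $\theta=0$, and the system $\II$ if $\theta=1$. Let $\varepsilon_1,\varepsilon_2$ be its parameters in \eqref{HG}, and let $G'_j$ be the component of weight $6-j$ of its density $\rho_2$. Put $\Delta_j=\partial_j-\partial'_j$ and $\kappa_i=1-\varepsilon_i$. Then $\Delta_0=0$, and $\kappa_1=\kappa_2=0$ if $\theta=1$. We subtract from \eqref{Hcond} and \eqref{Gcond} the corresponding conditions for $\partial'$, which hold by Proposition \ref{dens-prop}.

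By Steps 3 and 4, $\Delta_1$ is quartic and contains no derivatives. It satisfies $\Delta_1(pq)\equiv0$ and $\Delta_1H_0\equiv0$. The component of lowest degree of the second relation is $\Delta_1(pq_x)\equiv0$. Lemma \ref{res-lem}(ii) gives $\Delta_1=0$. Then $\partial_0$ conserves $G_1-G_1'$, so $G_1\equiv G'_1$ by Lemma \ref{lin-lem}(ii).

Next, $\Delta_2p=2\kappa_2q_x+\varphi$ and $\Delta_2q=2\kappa_1p_x+\psi$, where $\varphi,\psi$ are cubic, contain no derivatives and have zero commutative image. The conditions are
\[
\Delta_2(pq)\equiv0,\qquad \Delta_2H_0\equiv\partial_0(\kappa_1p^2+\kappa_2q^2).
\]
The constants $\kappa_i$ drop out of both. In the first they multiply trivial terms. In the second, for $\theta=0$, they contribute $2\kappa_2q_x(q_x+2qpq)-2\kappa_1p_x(p_x-2pqp)$ to each side. By Lemma \ref{res-lem}(ii), $\varphi=c[m,p]$ and $\psi=c[m,q]$. The second condition in \eqref{Gcond} now gives
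\begin{equation}\label{last}
\Delta_2G_0+\partial_0\big(-2\kappa_1p^3q-2\kappa_2pq^3+\gamma m^2\big)\equiv0
\end{equation}
for some $\gamma\in\mathbb C$.

\medskip\noindent\emph{Step 6: $\kappa_1=\kappa_2=c=0$.}
For $\theta=0$, the component of \eqref{last} of degree $4$ and charge $-2$ is equivalent to
\[
6\kappa_2\,p(q_x^2q+qq_x^2)-4\kappa_2\,p(q_x^2q+q_xqq_x+qq_x^2)=2\kappa_2\,p\,[q_x,[q_x,q]].
\]
Its symbol at $pqqq$ is $2\kappa_2(k_2k_3-2k_2k_4+k_3k_4)$. Hence $b^2=1$, and applying $\iota$ gives $a^2=1$.

For both values of $\theta$, relation \eqref{last} is now $c\,\hat\Delta G_0+\gamma\,\partial_0(m^2)\equiv0$, where $\hat\Delta p=[m,p]$ and $\hat\Delta q=[m,q]$. Put $J=[\nabla p,q]-[p,\nabla q]$ and $K=(pq)^2-(qp)^2$. Since $\hat\Delta\nabla p=[m,\nabla p]+[m_x,p]$, and likewise for $q$, we have
\[
\hat\Delta G_0\equiv m_x(J-3K).
\]
The terms of highest weight in \eqref{cov} give
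\[
\tfrac12\partial_0(m^2)\equiv-(\nabla m)J-2m\big([\nabla(pqp),q]+[p,\nabla(qpq)]\big).
\]
The quartic component of \eqref{last} is thus $(\gamma-c/2)\,\partial_L(m^2)\equiv0$, and $\gamma=c/2$ by Lemma \ref{lin-lem}(i). As $m_x-\nabla m=\theta[pq,qp]$, the component of degree $6$ is
\[
c\Big(\theta[pq,qp]\big([p_x,q]-[p,q_x]\big)+3mK_x-2m\big([(pqp)_x,q]+[p,(qpq)_x]\big)\Big)\equiv0 .
\]
Its symbol at $pqqpqp$ is $c(1+\theta)(-k_3+k_4+k_5-k_6)$. Therefore $c=0$ and $\Delta_2=0$.

Finally, $\Delta_3$ is quadratic, contains no derivatives, and satisfies $\Delta_3(pq)\equiv\Delta_3H_0\equiv0$. By Lemma \ref{res-lem}(ii), $\Delta_3=0$. Hence $\partial=\partial'$, which is $\I_{a,b}$ with $a^2=b^2=1$, or $\II$. Reversal of products sends $\I_{a,b}$ to $\I_{-a,-b}$ and $\II$ to $\II^\star$, so the list is complete.
\end{proof}

\begin{remark}
System \eqref{KRsys} is a lift in the sense of Definition \ref{lift-def}, but it is not an integrable one. It already fails to conserve $pq$: we have $(pq)_t\equiv pSq_x+p_xqS$, whose symbol at $ppqq$ is $k_2+k_4$.

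The algebraic relations in \cite[Theorem 4.1]{KR} also restrict the fields. In the normalisation of that paper, two of them are $\alpha p-p\gamma=2(pS+q)$ and $\gamma q-q\alpha=-2(qS+p)$. They imply $[\alpha,pq]=2(p[S,q]+q^2-p^2)$. For matrices, taking the trace gives $\operatorname{tr}p^2=\operatorname{tr}q^2$. Theorem \ref{Lax-th} imposes no restriction on $p$ and $q$.
\end{remark}

\section{Darboux--B\"acklund transformations and solutions}\label{DBT}
In this section the fields belong to a unital associative $\mathbb C$-algebra $\mathcal R$ with commuting derivations $\partial_x$ and $\partial_t$. It may be a division ring or an algebra of matrix-valued functions.

\subsection{Darboux matrices of arbitrary order}
For $N\ge1$, consider the matrix
\begin{equation}\label{DM}
\rM(\lambda)=\begin{pmatrix}u(\lambda)&v(\lambda)\\v(1/\lambda)&u(1/\lambda)\end{pmatrix},\qquad
u=\sum_{\substack{|k|\le N\\N-k\text{ even}}}h_k\lambda^k,\qquad
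v=\sum_{\substack{|k|\le N\\N-k\text{ odd}}}h_k\lambda^k,
\end{equation}
with $h_k\in\mathcal R$. As is customary \cite{MS}, we fix it by prescribing its kernel. Let $(p,q)$ solve $\I$ or $\II$. For $j=1,\dots,N$, let $\Psi_j\in\mathcal R^2$ solve $\Psi_x=\rU\Psi$, $\Psi_t=\rV\Psi$ at $\lambda=\lambda_j\in\mathbb C\setminus\{0\}$. We require
\begin{equation}\label{kernel}
\rM(\lambda_j)\Psi_j=0,\quad j=1,\dots,N,\qquad\text{and}\qquad
\begin{cases}u(1)-v(1)=1&\text{for }\I,\\ h_N=1&\text{for }\II.\end{cases}
\end{equation}
These conditions form a linear system $(h_{-N},\dots,h_N)\,\Theta=(0,\dots,0,1)$ with $\Theta\in\operatorname{Mat}_{2N+1}(\mathcal R)$.

\begin{theorem}\label{DT-th}
Suppose that $\Theta$ is invertible, so that $(h_{-N},\dots,h_N)$ is the last row of $\Theta^{-1}$, and that $h_N$ and $h_{-N}$ are invertible. Then
\begin{equation}\label{new}
\tilde p=(h_Np-h_{N-1})h_{-N}^{-1},\qquad \tilde q=(h_{-N}q+h_{1-N})h_N^{-1}
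\end{equation}
solve the same system as $(p,q)$. Moreover,
\begin{equation}\label{BT}
\rM_x=\tilde\rU\rM-\rM\rU,\qquad \rM_t=\tilde\rV\rM-\rM\rV,
\end{equation}
where $\tilde\rU,\tilde\rV$ are the local Lax matrices of Theorem \ref{Lax-th} evaluated at $(\tilde p,\tilde q)$.
\end{theorem}
\begin{proof}
We use the notation of the proof of Theorem \ref{Lax-th}, with coefficients in $\mathcal R$ and with $t_1=x$, $t_2=t$. The series $\lambda^{-N}\rM\in\g$ has the invertible leading coefficient $\diag(h_N,h_{-N})$. Put
\[
\tilde\rR=\rM\rR\rM^{-1},\qquad \tilde\rV_n=\pi(\lambda^{2n}\tilde\rR),\qquad \tilde\rW_n=\lambda^{2n}\tilde\rR-\tilde\rV_n .
\]
Expanding $\tilde\rR\rM=\rM\rR$ and $\tilde\rR^2=\frac14$ gives $\tilde\rR=\frac12\sigma_3+\lambda^{-1}\tilde\rP-\lambda^{-2}\sigma_3\tilde\rP^2+\cdots$, where $\tilde\rP$ has the entries \eqref{new}. Thus $\tilde\rV_1=\tilde\rU$.

For $n=1,2$, consider
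\[
\rF_n=\partial_{t_n}\rM+\rM\rV_n-\tilde\rV_n\rM=\partial_{t_n}\rM-\rM\rW_n+\tilde\rW_n\rM .
\]
By the first expression, $\rF_n$ is a Laurent polynomial with $\rF_n(\lambda)=\sigma_1\rF_n(1/\lambda)\sigma_1$. By the second, $\lambda^{-N}\rF_n$ lies in $\g$ and has no positive powers of $\lambda$. So $\rF_n$ has the form \eqref{DM}.

Differentiating $\rM(\lambda_j)\Psi_j=0$ gives $\rF_n(\lambda_j)\Psi_j=0$. In case $\I$, we have $\rF_n(1)e=0$, because $\rM(1)e=e$ and $\rV_n,\tilde\rV_n\in\g_+$. In case $\II$, the $(1,1)$ entry of the coefficient of $\lambda^N$ in $\rF_n$ vanishes, because $h_N=1$ and $\rW_n,\tilde\rW_n\in\g_-$. The coefficients of $\rF_n$ therefore solve the homogeneous version of \eqref{kernel}, and $\rF_n=0$.

Now $\rF_1=0$ implies $\tilde\rR_x=[\tilde\rU,\tilde\rR]$. By the uniqueness of the solution of \eqref{Req}, $\tilde\rR$ is the series $\rR$ evaluated at $(\tilde p,\tilde q)$. Hence $\tilde\rV_2=\tilde\rV$, which proves \eqref{BT}. Cross-differentiating \eqref{BT} gives the zero-curvature condition for $(\tilde\rU,\tilde\rV)$, and Theorem \ref{Lax-th} completes the proof.
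\end{proof}

For $N=1$, write $(h_1,h_0,h_{-1})=(f,h,g)$. The $x$-part of the B\"acklund transformation \eqref{BT} is
\begin{equation}\label{BT1}
\begin{gathered}
\tilde pg=fp-h,\qquad \tilde qf=gq+h,\\
f_x=\tilde wf-fw+\tilde ph-hq,\qquad g_x=\tilde wg-gw+\tilde qh-hp,\\
h_x=\tilde wh-hw+\tilde pf+\tilde qg-gp-fq,
\end{gathered}
\end{equation}
with $f+g-h=1$ for $\I$ and $f=1$ for $\II$.

\begin{remark}\label{Volterra}
Equations \eqref{BT1} admit the degenerate reduction $g=0$, $\tilde q=p$. Then $f=(1-p)^{-1}$ for $\I$ and $h=p$ for $\II$, and the equations become
\[
-p_x=(p-1)\tilde p(p+1)-(p+1)q(p-1)\qquad\text{and}\qquad -p_x=\tilde p(p^2-1)-(p^2-1)q,
\]
respectively. With $(q,p,\tilde p)$ as three consecutive lattice values and $x\to-x$, these are the lattices mVL$^2$ and mVL$^1$ of \cite[Section 2]{Adler}, with parameter equal to one.
\end{remark}

\subsection{Multisoliton solutions}
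Take $p=q=0$ and arbitrary constant square matrices $C_1,\dots,C_N$. Up to scalar factors, which do not affect \eqref{kernel}, we may choose
\[
\Psi_j=\begin{pmatrix}1\\z_j\end{pmatrix},\qquad
z_j=C_j\exp\big(-(\lambda_j^2-\lambda_j^{-2})x-(\lambda_j^4-\lambda_j^{-4})t\big).
\]
Assume that the $\lambda_j^2$ are distinct and that $\lambda_i^2\lambda_j^2\ne1$ for all $i,j$. At $z_1=\dots=z_N=0$, system \eqref{kernel} has the unique solution $v=0$, $u=h_N\lambda^{-N}\prod_j(\lambda^2-\lambda_j^2)$, with a nonzero scalar $h_N$. The hypotheses of Theorem \ref{DT-th} therefore hold for generic $z_j$. Formula \eqref{new} gives solutions of $\I$ and $\II$ that are rational in the entries of $z_1,\dots,z_N$; they may have poles. For $N=1$, omitting the index,
\[
\tilde p=(\lambda^3-\lambda^{-1})\,z\,(\lambda^2-z^2)^{-1},\qquad \tilde q=(\lambda^3-\lambda^{-1})\,z\,(1-\lambda^2z^2)^{-1}.
\]

For general $N$, we solve $v(1/\lambda_j)=-u(1/\lambda_j)z_j$ to first order by Lagrange interpolation. This gives $\tilde p=\sum_j\alpha_jz_j+O(z^2)$ and $\tilde q=\sum_j\alpha_j\lambda_j^2z_j+O(z^2)$, with nonzero constants $\alpha_j$. Hence
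\[
[\tilde p,\tilde q]=\sum_{i<j}\alpha_i\alpha_j(\lambda_j^2-\lambda_i^2)[z_i,z_j]+O(z^3).
\]
For $N\ge2$ and generic matrices $C_j$ of size at least two, the fields $\tilde p$ and $\tilde q$ do not commute.

\section{Conclusions}\label{concl}
The MSY system has exactly six polynomial quasilinear noncommutative versions that inherit its conservation laws (Theorem \ref{class-th}). Each has a local Lax pair and a commuting hierarchy (Theorem \ref{Lax-th}), as well as Darboux--B\"acklund transformations of every order (Theorem \ref{DT-th}). Locality is obtained by keeping the term $w$ in the Lax operator and fixing it at a point with nontrivial stabiliser in the reduction group: $\lambda=1$ for system $\I$, and $\lambda=\infty$ for system $\II$.

Three questions are left open.
\begin{itemize}
\item Definition \ref{lift-def} excludes rational right-hand sides, terms nonlinear in the derivatives and noncommuting constants. Wider classes may contain further integrable lifts.
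\item We have not treated fully discrete systems. It would be useful to relate the Bianchi lattices of \eqref{BT1} to the vertex--bond systems of \cite{KR}.
\item The method of Section \ref{class} may extend the classification of \cite{AS} to the other inhomogeneous polynomial NLS-type systems.
\end{itemize}

\end{document}
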